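\documentclass[reqno,10pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Multicommodity flows and average conductance]{Multicommodity flows and average conductance: \\ congestion, short paths, and the volume spectrum}
\author{Claude}
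\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the least congestion $\rho$ with which the uniform multicommodity demand can be routed in a network on $n$ vertices. We prove that $\rho\leq 12\int_{1/n}^1 ds/(s\Phi(s))$, where $\Phi$ is the conductance profile. This contains the max-flow min-cut theorem of Leighton and Rao, and it removes their logarithm under an isoperimetric inequality of any finite dimension. We show that the condition $\Phi(s)\geq\log^\alpha(1/s)$ forces bounded congestion if and only if $\alpha>1$. For a reversible Markov chain the same kind of integral also bounds the lengths of the paths, and so the mixing time of a lifted chain. Finally, we bound the whole volume spectrum of a closed manifold from below, with the correct order of growth, in terms of its dimension, volume and isoperimetric constant.
\end{abstract}

\maketitle

\section{Introduction}

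This paper is about the relation between flows and cuts in a \emph{network}. By this we mean a connected graph $(V,E)$ with $n\geq2$ vertices, together with capacities $c:E\to(0,\infty)$ and a probability measure $\pi$ on $V$ of full support. We want to send $\pi(x)\pi(y)$ units from $x$ to $y$, for all ordered pairs $(x,y)$ at once. Let $\rho$ be the least number such that this can be done with at most $\rho\,c(e)$ units passing through each edge $e$.

Cuts give an obstruction. Let $c(\partial S)$ be the total capacity of the edges with exactly one end in $S\subset V$, and define the \emph{conductance profile}
\[
\Phi(s)=\min\Big\{\frac{c(\partial S)}{\pi(S)}: 0<\pi(S)\leq s\Big\},\qquad 0<s\leq\tfrac12 .
\]
Here $\min\emptyset=\infty$, and we set $\Phi(s)=\Phi(1/2)$ for $s>1/2$. Since $2\pi(S)\pi(V\setminus S)$ units must cross $\partial S$, we have $\rho\geq1/\Phi(1/2)$.

We recall the results closest to ours. Leighton and Rao~\cite{LR} proved that
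\begin{equation}\label{eqn:LR}
\rho\leq \frac{C\log n}{\Phi(1/2)},
\end{equation}
and that the logarithm is needed for expanders. Their theorem was extended to general demands in~\cite{AR,LLR}. The logarithm can be removed under structural assumptions, such as the exclusion of a fixed minor~\cite{KPR}.

A similar logarithm appears when the mixing time of a Markov chain is estimated by its conductance. Lov\'asz and Kannan~\cite{LK} showed that it disappears if small sets expand better than large ones: the mixing time is at most $C\int_0^1ds/(s\Phi(s)^2)$. (See also~\cite{MP}.) Sinclair~\cite{Sinclair} had shown that the mixing time bounds $\rho$ up to a constant, so for a Markov chain their integral bounds $\rho$ as well. But the square is costly. If a chain on $L^\nu$ states has the conductance profile of the grid $\{1,\ldots,L\}^\nu$, these arguments give $\rho=O(L\log L)$ and $\rho=O(L^2)$, while for the grid itself $\rho$ has order $L$. The expansion of small sets has also been used to improve algorithms for finding sparse cuts, by Arora, Ge and Sinop~\cite{AGS} and by Kwok, Lau and Lee~\cite{KLL}.

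This leaves the question of whether an isoperimetric inequality, with no other information about the graph, is enough to remove the logarithm in~\eqref{eqn:LR}. We will show that it is. The Lov\'asz--Kannan integral bounds $\rho$ with $\Phi$ in place of $\Phi^2$; we know of no earlier estimate of this form. We will also show that the convergence of this integral gives the exact threshold among powers of the logarithm.

Our estimate has a version at every scale, and this has a consequence in geometry. Gromov~\cite{Gromov} and Guth~\cite{Guth} proved that the min-max widths $\omega_p$ of a closed $N$-manifold grow like $p^{1/N}$, and the asymptotic law was established in~\cite{LMN}. The lower bound comes from bisecting $p$ disjoint balls, and so depends on the geometry inside each ball. For the eigenvalues of the Laplacian, on the other hand, Cheng and Li~\cite{ChengLi} used the trace of the heat semigroup to get lower bounds from a single global Sobolev inequality. Our flows provide a substitute for the heat semigroup, and we will use them to prove the corresponding theorem for $\omega_p$.

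We proceed as follows. Section~\ref{sec:main} contains the definitions and the statements of our results. In Section~\ref{sec:prelim} we collect some standard facts about flows. We construct flows of small congestion in Section~\ref{sec:upper} and shorten their paths in Section~\ref{sec:short}. In Section~\ref{sec:lower} we give the examples, and in Section~\ref{sec:widths} we treat the volume spectrum.

\section{Statement of main results}\label{sec:main}

We begin with some notation. Logarithms are natural. The letters $C$ and $\eta$ denote positive constants that may change from line to line; they are absolute unless we say otherwise. For $2\leq m\leq n$, the \emph{$m$-way Cheeger constant} (cf.~\cite{LOT}) is
\[
h_m=\min_{S_1,\ldots,S_m}\ \max_{1\leq i\leq m}\frac{c(\partial S_i)}{\pi(S_i)},
\]
where the sets $S_i\subset V$ are nonempty and pairwise disjoint. One of them has measure at most $1/m$, so $h_m\geq\Phi(1/m)$. Moreover, $h_2=\Phi(1/2)$. For an integer $k\geq1$ let
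\[
R_k=\sum_{k<m\leq n}\frac1{m\,h_m}.
\]
Since $\Phi$ is nonincreasing and $1/m\leq\int_{1/m}^{1/(m-1)}ds/s$, we have
\begin{equation}\label{eqn:sum-int}
R_k\leq\int_{1/n}^{1/k}\frac{ds}{s\Phi(s)},\qquad 1\leq k\leq n.
\end{equation}

\begin{definition}
A \emph{demand} is a function $D:V\times V\to[0,\infty)$. A \emph{routing} of $D$ is a finitely supported nonnegative measure on paths that gives mass $D(x,y)$ to the paths from $x$ to $y$. Paths may repeat edges or have length zero. The \emph{load} of an edge is the mass of the paths through it, counted with multiplicity. The \emph{congestion} is the largest ratio of load to capacity, and $\rho(D)$ is the least congestion of a routing of $D$.
\end{definition}

Thus $\rho=\rho(\pi\otimes\pi)$. Our first result is the following max-flow min-cut theorem.

\begin{theorem}\label{thm:main}
In every network,
\[
\frac1{h_2}\leq\rho\leq12\sum_{m=2}^n\frac1{m\,h_m}\leq12\int_{1/n}^1\frac{ds}{s\Phi(s)}.
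\]
\end{theorem}

\begin{remark}
We note three special cases.
\begin{enumerate}
\item[(i)] Since $h_m\geq h_2$, we recover~\eqref{eqn:LR} with $C=12$.
\item[(ii)] For $1\leq k<n$ we get $\rho\leq12\big(h_2^{-1}\log k+h_{k+1}^{-1}\log(n/k)\big)$.
\item[(iii)] If $c(\partial S)\geq h\,\pi(S)^{1-1/\nu}$ whenever $0<\pi(S)\leq1/2$, then $\rho\leq12\nu/h$, whatever the size of the network.
\end{enumerate}
\end{remark}

To state the version at finer scales, let $\cP$ be a partition of $V$. Define $D_\cP(x,y)=\pi(x)\pi(y)/\pi(A)$ if $x$ and $y$ lie in the same part $A$, and $D_\cP(x,y)=0$ otherwise. This is the demand that mixes each part. Let $\rho_k$ be the minimum of $\rho(\EE D_\cP)$ over all random partitions $\cP$ with fewer than $2k$ parts. Then $\rho_1=\rho$.

\begin{theorem}\label{thm:scales}
In every network, $\rho_k\leq12R_k$ for all $k\geq1$. If $4k\leq n$, then $\rho_k\geq1/h_{4k}$.
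\end{theorem}

\begin{remark}
Fix $\nu>0$. By Theorems~\ref{thm:main} and~\ref{thm:scales}, the conditions
\[
h_m\geq h\,m^{1/\nu}\ \text{ for all } m
\qquad\text{and}\qquad
\rho_k\leq h^{-1}k^{-1/\nu}\ \text{ for all } k
\]
are equivalent, up to changing $h$ by a factor that depends only on $\nu$.
\end{remark}

To control the lengths of the paths we need to relate the capacities to the measure.

\begin{hypothesis}\label{hyp:markov}
For every $x\in V$, $\sum_{e\ni x}c(e)\leq\pi(x)$.
\end{hypothesis}

This holds if $c(\{x,y\})=\pi(x)P(x,y)$ for a reversible Markov chain $P$ with stationary measure $\pi$. Let $\pi_*=\min_x\pi(x)$ and
\[
R=\int_{\pi_*}^1\frac{ds}{s\Phi(s)}.
\]

\begin{theorem}\label{thm:short}
If Hypothesis~\ref{hyp:markov} holds, then $\pi\otimes\pi$ has a routing of congestion at most $CR$ in which every path has at most $CR$ edges.
\end{theorem}

A \emph{lifting} of $P$ is a chain on a larger set, together with a map onto $V$ that carries its stationary measure and stationary transition flow to those of $P$. Following~\cite{CLP}, we define the mixing time as the least expected duration of a stopping rule that produces the stationary measure, from the worst initial state.

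\begin{cor}\label{cor:applications}
\begin{enumerate}
\item[]
\item[(i)] Every finite irreducible reversible Markov chain has a lifting with mixing time at most $CR$.
\item[(ii)] Give a connected graph of maximum degree $\Delta$ the uniform measure and the capacities $1/(n\Delta)$. Then packets placed one on each vertex can be moved according to any permutation in at most $CR$ steps, with each edge carrying at most one packet per step.
\end{enumerate}
\end{cor}

Part (i) improves the bound $C\log(1/\pi_*)/\Phi(1/2)$ of Chen, Lov\'asz and Pak~\cite{CLP}.

We next consider how much isoperimetry is needed. Given $\alpha\geq0$, let $\rho^*_\alpha(n)$ be the supremum of $\rho$ over all networks with at most $n$ vertices such that $\Phi(s)\geq\log^\alpha(1/s)$ for $0<s\leq1/2$.

\begin{theorem}\label{thm:sharp}
Let $n\geq16$. Up to constants that depend only on $\alpha$,
\[
\rho_\alpha^*(n)\asymp(\log n)^{1-\alpha}\quad\text{if }\alpha<1,
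\qquad
\rho_\alpha^*(n)\asymp1\quad\text{if }\alpha>1.
\]
In the critical case,
\[
\eta\sqrt{\log\log n}\leq\rho_1^*(n)\leq C\log\log n .
\]
In particular, $\rho^*_\alpha$ is bounded if and only if $\alpha>1$.
\end{theorem}

\begin{remark}
We have not determined the exact order of $\rho_1^*(n)$.
\end{remark}

Finally, let $M$ be a closed connected Riemannian manifold of dimension $N\geq2$. Write $|A|$ for volume and $\Per(A)$ for perimeter, and define the isoperimetric constant
\[
I(M)=\inf\big\{\Per(A)/|A|^{1-1/N}:0<|A|\leq|M|/2\big\}>0.
\]
The sets of finite perimeter, with the $L^1$ topology, form a double cover of the space of their boundaries modulo $2$. The deck transformation is $A\mapsto M\setminus A$; see~\cite{MN}. A \emph{$p$-sweepout} is a continuous map from a finite complex $X$ to the space of boundaries such that the class $\lambda\in H^1(X;\Z_2)$ of the induced double cover satisfies $\lambda^p\neq0$. The width $\omega_p(M)$ is the infimum, over all $p$-sweepouts, of the supremum of the perimeters. The sequence $\{\omega_p(M)\}$ is called the \emph{volume spectrum}. Sweepouts are often required to satisfy further conditions, but these can only increase the infimum.

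\begin{theorem}\label{thm:widths}
For every integer $p\geq1$,
\[
\omega_p(M)\geq\frac{I(M)}{96N}\,p^{1/N}|M|^{1-1/N}.
\]
\end{theorem}

\section{Flows, lengths and averaging operators}\label{sec:prelim}

In this section we record three standard facts. For $f:V\to\R$ let
\[
\|f\|=\sum_x|f(x)|\pi(x),\qquad \cE(f)=\sum_{\{x,y\}\in E}c(\{x,y\})\,|f(x)-f(y)|.
\]
The first fact is the coarea formula: if $f\geq0$, then
\begin{equation}\label{eqn:coarea}
\cE(f)=\int_0^\infty c(\partial\{f>t\})\,dt,\qquad \|f\|=\int_0^\infty\pi(\{f>t\})\,dt .
\end{equation}

The second is linear programming duality; see~\cite{LR}. Given lengths $\ell:E\to[0,\infty)$, let $d_\ell$ be the shortest path pseudometric on $V$. We call $\ell$ \emph{admissible} if $\sum_ec(e)\ell(e)\leq1$.

\begin{prop}\label{prop:dual}
For every demand $D$,
\[
\rho(D)=\max_{\ell\text{ admissible}}\ \sum_{x,y}D(x,y)\,d_\ell(x,y).
\]
\end{prop}

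The third concerns the averaging operator of a random partition $\cP$. Let $\Pi_\cP$ be the orthogonal projection in $L^2(\pi)$ onto the functions that are constant on each part, and let $T=\EE\,\Pi_\cP$.

\begin{prop}\label{prop:T}
If $\cP$ always has fewer than $2k$ parts, then $0\leq T\leq1$, $T1=1$ and $\tr T\leq2k-1$. Moreover, for every $S\subset V$,
\begin{equation}\label{eqn:pseudo}
\langle(1-T)\chi_S,\chi_S\rangle\leq\tfrac12\,\rho(\EE D_\cP)\,c(\partial S).
\end{equation}
\end{prop}

\begin{proof}
The first three properties hold for each $\Pi_\cP$. Let $D=\EE D_\cP$. Then
\[
\langle(1-T)f,f\rangle=\tfrac12\sum_{x,y}D(x,y)(f(x)-f(y))^2 .
\]
When $f=\chi_S$, the sum is the total demand separated by $S$. All of this demand must cross $\partial S$.
\end{proof}

\section{Existence of flows with small congestion}\label{sec:upper}

We now prove Theorems~\ref{thm:main} and~\ref{thm:scales}. By duality we must show that, for any admissible lengths, a typical vertex is close to one of a few centers. We start with every vertex as a center and delete centers one at a time, always as cheaply as possible. This is the reverse greedy algorithm for the $k$-median problem, whose approximation ratio was studied by Chrobak, Kenyon and Young~\cite{CKY}. Our observation is that the costs of the possible deletions are the integrals of disjointly supported functions of bounded total energy. Isoperimetry therefore controls each step.

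Fix an admissible $\ell$ and write $d=d_\ell$. For a nonempty set $Z\subset V$ let
\[
Q(Z)=\sum_x d(x,Z)\,\pi(x).
\]

\subsection{Deleting centers}

\begin{lem}\label{lem:delete}
If $|Z|=j$ and $2\leq m\leq j$, then there exists $z\in Z$ such that
\[
Q(Z\setminus\{z\})-Q(Z)\leq\frac{2}{(j-m+1)\,h_m}.
\]
\end{lem}

\begin{proof}
For $z\in Z$ define
\[
u_z(x)=d(x,Z\setminus\{z\})-d(x,Z)=\big(d(x,Z\setminus\{z\})-d(x,z)\big)^+ .
\]
Then $Q(Z\setminus\{z\})-Q(Z)=\|u_z\|$. We have $u_z(x)>0$ only if $z$ is strictly closer to $x$ than every other center. Hence the functions $u_z$ have disjoint supports.

We claim that for all $x,y\in V$,
\begin{equation}\label{eqn:lip}
\sum_{z\in Z}|u_z(x)-u_z(y)|\leq2\,d(x,y).
\end{equation}
Each $u_z$ is $2$-Lipschitz, so this holds if at most one term is nonzero. Otherwise there are centers $z\neq w$ with $u_z(x)>0$ and $u_w(y)>0$, and the sum equals
\[
u_z(x)+u_w(y)\leq d(x,w)-d(x,z)+d(y,z)-d(y,w)\leq2\,d(x,y).
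\]
This proves~\eqref{eqn:lip}. Since $d(x,y)\leq\ell(\{x,y\})$ on edges and $\ell$ is admissible, it follows that
\begin{equation}\label{eqn:energy}
\sum_{z\in Z}\cE(u_z)\leq2 .
\end{equation}

If $\cE(u_z)<h_m\|u_z\|$, then by~\eqref{eqn:coarea} the support of $u_z$ contains a nonempty set $S$ with $c(\partial S)<h_m\pi(S)$. The supports are disjoint, so by the definition of $h_m$ this happens for at most $m-1$ centers. Thus at least $j-m+1$ centers satisfy $\|u_z\|\leq\cE(u_z)/h_m$. By~\eqref{eqn:energy}, one of these has $\cE(u_z)\leq2/(j-m+1)$.
\end{proof}

\begin{prop}\label{prop:centers}
For every $k\geq1$ there exists $Z\subset V$ with $1\leq|Z|<2k$ and $Q(Z)\leq6R_k$.
\end{prop}

\begin{proof}
Start with $Z=V$, for which $Q(Z)=0$. While $j=|Z|\geq2k$, delete the center given by Lemma~\ref{lem:delete} with $m=\lfloor j/2\rfloor+1$. Note that $k<m\leq j$. A given value of $m$ is used only when $j=2m-1$ or $j=2m-2$. These two steps together increase $Q$ by at most
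\[
\frac2{h_m}\Big(\frac1m+\frac1{m-1}\Big)\leq\frac6{m\,h_m}.
\]
Now sum over $m$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:scales}}

Take $Z$ from Proposition~\ref{prop:centers} and assign each vertex to a nearest center. This gives a partition $\cP$ with fewer than $2k$ parts. Both marginals of $D_\cP$ equal $\pi$, so by the triangle inequality
\begin{equation}\label{eqn:one-length}
\sum_{x,y}D_\cP(x,y)\,d_\ell(x,y)\leq2Q(Z)\leq12R_k .
\end{equation}

This partition depends on $\ell$. To remove the dependence, consider $\sum_{x,y}\EE D_\cP(x,y)\,d_\ell(x,y)$ as a function of $\ell$ and of the law of $\cP$. It is continuous, and it is affine in the law. It is concave in $\ell$, since $d_\ell(x,y)$ is a minimum of linear functions of $\ell$. Both variables range over finite dimensional compact convex sets. Therefore, by Proposition~\ref{prop:dual}, the minimax theorem and~\eqref{eqn:one-length},
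\[
\rho_k=\max_{\ell}\ \min_{\cP}\ \sum_{x,y}D_\cP(x,y)\,d_\ell(x,y)\leq12R_k .
\]
The case $k=1$, together with~\eqref{eqn:sum-int} and the cut bound from the introduction, is Theorem~\ref{thm:main}.

For the lower bound in Theorem~\ref{thm:scales}, let $S_1,\ldots,S_{4k}$ attain $h_{4k}$, and let $T$ be the operator of a random partition that attains $\rho_k$. The functions $\chi_{S_i}/\sqrt{\pi(S_i)}$ are orthonormal and $\tr T<2k$. Hence one of these sets, say $S$, satisfies $\langle T\chi_S,\chi_S\rangle\leq\pi(S)/2$. By~\eqref{eqn:pseudo},
\[
\pi(S)\leq\rho_k\,c(\partial S)\leq\rho_k\,h_{4k}\,\pi(S).
\]
This completes the proof. \qed

\section{Flows along short paths}\label{sec:short}

In this section we prove Theorem~\ref{thm:short} and Corollary~\ref{cor:applications}. We assume Hypothesis~\ref{hyp:markov} throughout.

By a \emph{transport} from a measure $\mu$ to a measure $\mu'$ we mean a routing of some demand with marginals $\mu$ and $\mu'$. Its \emph{cost} is the sum of the loads; equivalently, it is the integral of the number of edges in a path. Transports from $\mu$ to $\mu'$ and from $\mu'$ to $\mu''$ can be concatenated by choosing the two paths independently given their common point. The loads then add.

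\subsection{Spreading a measure}

The following is a local form of the max-flow min-cut theorem for one commodity. The idea of letting flow leave only the vertices that are already full comes from local flow algorithms~\cite{OZ,HRW}.

\begin{lem}\label{lem:spread}
Let $a>0$ and $0<s\leq1/2$. Suppose that $0\leq\mu\leq a\pi$ and $\mu(V)\leq as/2$. Then there is a transport from $\mu$ to a measure $\mu'\leq a\pi/2$ with congestion at most $a/(2\Phi(s))$ and cost at most $\mu(V)/\Phi(s)$.
\end{lem}

\begin{proof}
If $\Phi(s)=\infty$, then $\pi(x)>s$ for all $x$, and we can take $\mu'=\mu$. Otherwise let $\kappa=a/(2\Phi(s))$. Consider antisymmetric functions $g$ on the oriented edges such that $|g|\leq\kappa c$, and set
\[
\mu_g(x)=\mu(x)-\sum_yg(x,y).
\]
Call $x$ \emph{full} if $\mu_g(x)\geq a\pi(x)/2$. Call $g$ \emph{allowed} if $x$ is full whenever $g(x,y)>0$ for some $y$. The allowed functions form a compact set that contains $0$. If $g$ is allowed, then $\mu_g\geq0$ and $\mu_g(V)=\mu(V)$. Hence the full vertices have $\pi$-measure at most $2\mu(V)/a\leq s$.

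Choose an allowed $g$ that minimizes the excess $\sum_x(\mu_g(x)-a\pi(x)/2)^+$. Suppose that some vertex $x_0$ has positive excess. Let $S$ be the set of vertices that can be reached from $x_0$ along oriented edges on which $g<\kappa c$. Every vertex of $S$ is full. For otherwise we could push a small amount along a simple path from $x_0$ to the first vertex on it that is not full; this keeps $g$ allowed and lowers the excess. Therefore $\pi(S)\leq s$ and $\mu_g(S)>a\pi(S)/2$. But $g=\kappa c$ on every edge leaving $S$, so
\[
\mu_g(S)=\mu(S)-\kappa\,c(\partial S)\leq a\pi(S)-\kappa\Phi(s)\pi(S)=a\pi(S)/2,
\]
a contradiction. Thus $\mu'=\mu_g\leq a\pi/2$.

Decompose $g$ into paths and cycles, discard the cycles, and let the mass $\min\{\mu,\mu'\}$ stay in place. This gives a transport with congestion at most $\kappa$. Flow leaves only full vertices, so by Hypothesis~\ref{hyp:markov} the cost is at most $\kappa\cdot2\mu(V)/a=\mu(V)/\Phi(s)$.
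\end{proof}

\subsection{Proof of Theorem~\ref{thm:short}}

Let $\Sigma=\sum_{q\geq1}1/\Phi(2^{-q})$. Since $\Phi=\infty$ on $(0,\pi_*)$, we have $\Sigma\leq R/\log2$. By Theorem~\ref{thm:main}, $\rho\leq12R$. Fix a routing $F$ of $\pi\otimes\pi$ with congestion $\rho$. Its cost is at most $\rho\sum_ec(e)\leq\rho/2$.

We first route the demand that starts in a given nonempty set $S$. Let $r\geq0$ be the integer such that $2^{-r-1}<\pi(S)\leq2^{-r}$. Starting from $\pi|_S$, apply Lemma~\ref{lem:spread} with
\[
s=2^{-q},\qquad a=2^{q+1-r},\qquad q=r-1,r-2,\ldots,1 .
\]
(If $r\leq1$ there is nothing to do.) We arrive at a measure bounded by $2^{1-r}\pi$. Continue each path by a path of $F$ conditioned on its starting point. The final point has law $\pi$ and is independent of the initial point, so we have routed $\pi|_S\otimes\pi$. The congestion is at most
\[
\theta_r=\sum_{1\leq q<r}\frac{2^{q-r}}{\Phi(2^{-q})}+2^{1-r}\rho,
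\]
and the cost is at most $\pi(S)\Sigma+2^{-r}\rho\leq\pi(S)(\Sigma+2\rho)$.

Let $K=2(\Sigma+2\rho)$, and let $S'$ be the set of $x\in S$ whose paths have mean length greater than $K$. Then $\pi(S')\leq\pi(S)/2$. Keep the paths that start in $S\setminus S'$ and repeat the construction with $S'$. If we begin with $S=V$, this process ends with a routing $F'$ of $\pi\otimes\pi$ in which the paths from each vertex have mean length at most $K$. No value of $r$ occurs twice, so the congestion of $F'$ is at most $\sum_r\theta_r\leq\Sigma+4\rho$.

Finally, we pass from mean length to maximal length by routing through a random intermediate vertex, as in~\cite{VB}. Call a path \emph{short} if it has at most $4K$ edges. Let $\nu_x(z)$ be the probability that a path of $F'$ conditioned to start at $x$ is short and ends at $z$. Then $\nu_x\leq\pi$ and $\nu_x(V)\geq3/4$, so $\min\{\nu_x,\nu_y\}$ has mass at least $1/2$. To route the pair $(x,y)$, choose $z$ from this measure after normalizing it. Go from $x$ to $z$ along a path of $F'$ conditioned to be short and to have these ends. Then go from $z$ to $y$ along the reverse of such a path from $y$ to $z$.

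The law of $z$ is at most $2\nu_x$ and at most $2\nu_y$. Therefore each half of the journey contributes at most twice the loads of $F'$. The new routing has congestion at most $4(\Sigma+4\rho)\leq CR$, and its paths have at most $8K\leq CR$ edges. \qed

\subsection{Proof of Corollary~\ref{cor:applications}}

Chen, Lov\'asz and Pak~\cite{CLP} proved the following: if $\pi\otimes\pi$ can be routed along paths of length at most $K$, with at most $K\pi(x)P(x,y)$ units on each transition $(x,y)$, then $P$ has a lifting with mixing time at most $CK$. Part~(i) follows from this and Theorem~\ref{thm:short}.

For (ii), send each packet independently to a uniformly random vertex and from there to its destination. Choose both paths from the routing in Theorem~\ref{thm:short}, and erase loops. The expected number of packets that use an edge $e$ is at most $2n\cdot CR\,c(e)\leq2CR$. Since $\Phi\leq1$ on $[1/n,1]$, we have $R\geq\log n$. By the Chernoff bound, with positive probability no edge is used by more than $CR$ packets. Leighton, Maggs and Rao~\cite{LMR} proved that packets on simple paths of length at most $K$, with at most $K$ paths through each edge, can be scheduled in $O(K)$ steps. This gives~(ii). \qed

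\section{Networks with large congestion}\label{sec:lower}

In this section we prove Theorem~\ref{thm:sharp}. All of the upper bounds follow from Theorem~\ref{thm:main}, since $h_m\geq\log^\alpha m$.

By an \emph{expander} we mean a graph of bounded degree whose spectral gap is bounded below by an absolute constant. Cubic bipartite expanders exist with a number of vertices within a constant factor of any given number; see~\cite{HLW}. In an expander, a set $S$ with at most half of the vertices has at least $\eta|S|$ boundary edges. By the coarea formula, a function $g$ with mean $\bar g$ then satisfies
\begin{equation}\label{eqn:poincare}
\sum_x|g(x)-\bar g|\leq C\sum_{x\sim y}|g(x)-g(y)| .
\end{equation}

The network with two vertices of mass $1/2$ and one edge of capacity $1/2$ shows that $\rho_\alpha^*(n)\geq1$. This settles the case $\alpha>1$ and lets us assume that $n$ is large.

For $\alpha<1$ we use the example from~\cite{LR}. Take a cubic expander with $n'$ vertices, $\eta n\leq n'\leq n$, with the uniform measure and the capacities $C(\log n)^\alpha/n'$. Then $\Phi(s)\geq\log^\alpha(1/s)$. The mean graph distance is at least $\eta\log n$. Proposition~\ref{prop:dual}, applied to constant lengths, gives $\rho\geq\eta(\log n)^{1-\alpha}$.

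When $\alpha=1$ a single expander gives only a constant. We will combine $J$ expanders of very different sizes so that motion in all of them uses the same edges. These edges will be enough to make every factor expand, but a path will be able to advance in a typical factor only at speed $O(J^{-1/2})$. It suffices to prove the following, since we can then multiply the capacities by a constant and take $J\asymp\log\log n$.

\begin{prop}\label{prop:critical}
For every large integer $J$ there is a network such that $\log|V|\leq C2^J$, $\Phi(s)\geq\eta\log(1/s)$ for $0<s\leq1/2$, and $\rho\geq\eta\sqrt J$.
\end{prop}

\subsection{The construction}

Lubotzky, Phillips and Sarnak~\cite{LPS} constructed, for every large prime $q\equiv1\pmod4$, a $14$-regular graph with $q(q^2-1)$ or $q(q^2-1)/2$ vertices, second largest eigenvalue at most $2\sqrt{13}$, and girth at least $2\log_{13}q$. Choose such a graph $B$ with $b$ vertices, where $16^J\leq b\leq C16^J$. Its girth is at least $\eta\log b$.

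By Petersen's theorem $B$ has a $2$-factor. Orient its cycles, and let $\tau a$ be the successor of the vertex $a$. Let $B_0$ be the graph formed by the remaining edges. Its Laplacian has spectral gap at least $14-2\sqrt{13}-4>2$, so $B_0$ is an expander.

We will attach a vector $v(a)\in\{-1,0,1\}^J$ to each vertex $a$. The \emph{displacement} of a walk in $B$ is obtained by adding $v(a)$ for each step from $a$ to $\tau a$ and $-v(a)$ for each step from $\tau a$ to $a$. Steps in $B_0$ contribute nothing.

\begin{lem}\label{lem:vectors}
If $J$ is large, the vectors $v(a)$ can be chosen so that:
\begin{enumerate}
\item[(i)] each element of $\{-1,0,1\}^J$ occurs at least $3^{-J}b/2$ times;
\item[(ii)] the displacement $\xi$ of any walk with at most $t$ steps satisfies $|\xi|_1\leq C\sqrt J\,t+Jb$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose the vectors independently and uniformly. By Chebyshev's inequality, (i) fails with probability at most $4\cdot9^J/b$, which tends to $0$.

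Fix an oriented simple cycle of length $l$ with displacement $\xi$, and fix $\epsilon\in\{-1,1\}^J$. Then $\epsilon\cdot\xi$ is a sum of at most $lJ$ independent centered variables with values in $[-1,1]$. By Hoeffding's inequality, it exceeds $K\sqrt J\,l$ with probability at most $e^{-K^2l/2}$. There are at most $2^Jb\,14^l$ choices of the cycle and of $\epsilon$, and this is at most $e^{Cl}$ because $l\geq\eta\log b$. Hence, for a large absolute constant $K$, with probability at least $1/2$ every simple cycle satisfies $|\xi|_1\leq K\sqrt J\,l$.

Now erase the loops of a walk as they are formed. Each is either a simple cycle or a step followed by its reverse, and the latter has no displacement. Fewer than $b$ steps remain. This gives~(ii).
\end{proof}

Let $t=Jb$, let $L$ be the least power of $2$ with $L\geq2^{J+2}t$, and let $L_j=2^{-j}L$. For $1\leq j\leq J$ let $H_j$ be a cubic bipartite expander whose edge set $Y_j$ satisfies $e^{2^j}\leq|Y_j|\leq Ce^{2^j}$. We write $y^-$ and $y^+$ for the left and right ends of $y\in Y_j$. Define
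\[
X_j=Y_j\times(\Z/L_j\Z),\qquad X=X_1\times\cdots\times X_J,\qquad V=B\times X,
\]
and let $\pi$ be uniform. Let $\sigma_j$ be the map that replaces the $j$th coordinate $(y,i)$ by $(y,i+1)$ and fixes the others. For $v\in\Z^J$ write $\sigma^v=\prod_j\sigma_j^{v_j}$. The network has three kinds of edges, all of capacity $L/|V|$:
\begin{enumerate}
\item[(a)] $(a,x)$ is joined to $(a',x)$ if $\{a,a'\}$ is an edge of $B_0$.
\item[(b)] $(a,x)$ is joined to $(\tau a,\sigma^{v(a)}x)$.
\item[(c)] Two vertices that differ only in their $j$th coordinates $(y_1,i)$ and $(y_2,i)$ are joined if $i=0$ and $y_1^-=y_2^-$, or if $i=L_j/2$ and $y_1^+=y_2^+$. We call such an edge a \emph{$j$-switch}.
\end{enumerate}
Since $\log L\leq CJ$, for large $J$ we have
\begin{equation}\label{eqn:size}
\log|V|\leq C2^J\leq L .
\end{equation}

\subsection{The conductance profile}

We will derive the isoperimetric inequality from estimates for averaging operators, as in the method of Coulhon and Saloff-Coste~\cite{CSC}. Fix $f:V\to\R$ and write $\cE=\cE(f)$. Let $A_0$ denote averaging over $B$, and let $A_j$ denote averaging over $X_j$. By~\eqref{eqn:poincare} applied to $B_0$,
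\begin{equation}\label{eqn:A0}
\|f-A_0f\|\leq C\cE/L .
\end{equation}

Let $g=A_0f$. The map $(a,x)\mapsto(\tau a,\sigma^{v(a)}x)$ is a bijection of $V$. Thus the edges of type (b) and~\eqref{eqn:A0} show that the mean of $\|g\circ\sigma^{v(a)}-g\|$ over $a\in B$ is at most $C\cE/L$. By Lemma~\ref{lem:vectors}(i), the same is true of the mean of $\|g\circ\sigma^v-g\|$ over $v\in\{-1,0,1\}^J$. We also have
\[
\|g\circ\sigma_j-g\|\leq\|g\circ\sigma^{v+e_j}-g\|+\|g\circ\sigma^v-g\|,
\]
where $e_j$ is the $j$th unit vector. Average this over all $v$ with $v_j=0$ and use~\eqref{eqn:A0} again to get
\begin{equation}\label{eqn:shift}
\|f\circ\sigma_j-f\|\leq C\cE/L,\qquad1\leq j\leq J .
\end{equation}

Next we claim that
\begin{equation}\label{eqn:Aj}
\|f-A_jf\|\leq C2^{-j}\cE .
\end{equation}
Freeze all coordinates but the $j$th, and let $o(y)=\sum_i|f(y,i+1)-f(y,i)|$. Then $|f(y,i)-f(y,0)|\leq o(y)$ for all $i$. If $y_1$ and $y_2$ share an end, then $|f(y_1,0)-f(y_2,0)|$ is at most $o(y_1)+o(y_2)$ plus the absolute increment of $f$ along the switch between them. The line graph of $H_j$ is an expander, so we may apply~\eqref{eqn:poincare} to $f(\cdot,0)$. It follows that the mean of $|f-A_jf|$ over $X_j$ is at most
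\[
\frac{C}{|Y_j|}\Big(\sum_{y}o(y)+\sum_{j\text{-switches }\{x,x'\}}|f(x)-f(x')|\Big).
\]
Now average over the frozen coordinates. The first sum contributes at most $CL_j\cE/L$ by~\eqref{eqn:shift}, and the second contributes at most $CL_j\cE/L$ by the definition of $\cE$. This proves~\eqref{eqn:Aj}.

Given an integer $q\geq0$ and $1\leq j\leq\min\{q,J\}$, let $w_j=\lceil2^{j-2q}L\rceil$, so that $w_j\leq L_j$. Let $U_jf$ be the average of $f\circ\sigma_j^i$ over $0\leq i<w_j$. By~\eqref{eqn:shift},
\[
\|f-U_jf\|\leq C(w_j-1)\cE/L\leq C2^{j-2q}\cE .
\]
Let $W_q$ be the product of $A_0$, the operators $U_j$ with $j\leq q$, and the operators $A_j$ with $j>q$. Each factor is a contraction of $L^1(\pi)$. Adding the estimates for the factors, we get
\begin{equation}\label{eqn:Wq}
\|f-W_qf\|\leq C(2^{-q}+L^{-1})\,\cE(f).
\end{equation}
On the other hand, each value of $W_qf$ is the average of $f$ over a set of measure $\prod_{j\leq\min\{q,J\}}w_j/(L_j|Y_j|)$. Therefore
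\begin{equation}\label{eqn:ultra}
\max|W_qf|\leq\|f\|\prod_{j\leq\min\{q,J\}}4^{q-j}|Y_j|\leq e^{C_0(2^q-1)}\|f\|
\end{equation}
for an absolute constant $C_0\geq1$.

Suppose $\pi(S)=s\in(0,1/2]$. Let $q\geq0$ be the largest integer such that $e^{C_0(2^q-1)}s\leq1/2$. Then $2^q\geq\eta\log(1/s)$, and $L\geq\log(1/s)$ by~\eqref{eqn:size}. By~\eqref{eqn:ultra}, $W_q\chi_S\leq1/2$. Hence~\eqref{eqn:Wq} gives
\[
\frac s2\leq\|\chi_S-W_q\chi_S\|\leq\frac{C\,c(\partial S)}{\log(1/s)} .
\]
This is the required bound on $\Phi$. It also shows that the network is connected.

\subsection{The congestion}

Give the switches length $0$ and all other edges length $1/L$, and let $d$ be the resulting pseudometric. There are $7|V|$ edges of types (a) and (b), so by Proposition~\ref{prop:dual}
\begin{equation}\label{eqn:rho-lower}
\rho\geq\frac17\sum_{x,x^*\in V}\pi(x)\pi(x^*)\,d(x,x^*).
\end{equation}

Fix $x^*\in V$, with $j$th coordinate $(y_j^*,i_j^*)$. Let $\delta_j$ be the graph distance in $H_j$ to the left end of $y_j^*$. Let $\psi:\R\to[0,1]$ be a fixed smooth function of period $1$ with $\psi(0)=0$ and $\psi(1/2)=1$; necessarily $\psi'(0)=\psi'(1/2)=0$. Define
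\[
G_j(y,i)=2^{-j}\Big[\delta_j(y^-)+\big(\delta_j(y^+)-\delta_j(y^-)\big)\psi(i/L_j)\Big].
\]
We regard $G_j$ as a function on $V$ and set $G=\sum_jG_j$. Then $G(x^*)\leq1$. The graph $H_j$ is cubic, so the mean of $\delta_j$ over either of its sides is at least $\eta\log|Y_j|\geq\eta2^j$. Hence
\begin{equation}\label{eqn:meanG}
\sum_xG(x)\pi(x)\geq\eta J .
\end{equation}

Consider a path with at most $t$ edges that are not switches. It projects to a walk in $B$. By Lemma~\ref{lem:vectors}(ii) and our choice $t=Jb$, the displacement $\xi$ of this walk satisfies $|\xi|_1\leq C\sqrt J\,t$. We estimate the change in $G_j$ between the ends of the path in two cases.

If the path contains no $j$-switch, then in the $j$th coordinate $y$ is fixed and $i$ changes by $\xi_j$. So $G_j$ changes by at most $C2^{-j}|\xi_j|/L_j=C|\xi_j|/L$.

Suppose instead that it contains a $j$-switch, say at $i=0$; the case $i=L_j/2$ is the same. Then $|i|\leq t\leq L_j/4$ along the whole path. Therefore every $j$-switch on the path occurs at $i=0$, and $y^-$ never changes. Since $\psi'(0)=0$, the function $G_j$ stays within $C2^{-j}(t/L_j)^2=C2^jt^2/L^2$ of $2^{-j}\delta_j(y^-)$.

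Summing over $j$ and using $L\geq2^{J+2}t$, we see that $G$ changes by at most
\[
\frac{C|\xi|_1}{L}+\frac{C2^Jt^2}{L^2}\leq\frac{C\sqrt J\,t}{L}.
\]
A shortest path from $x^*$ to $x$ can be cut into at most $1+Ld(x,x^*)/t$ such pieces. Thus
\[
G(x)\leq1+C\sqrt J\,\big(d(x,x^*)+1\big).
\]
If we average in $x$ and use~\eqref{eqn:meanG}, we get $\sum_x\pi(x)d(x,x^*)\geq\eta\sqrt J$ for large $J$. This holds for every $x^*$, so $\rho\geq\eta\sqrt J$ by~\eqref{eqn:rho-lower}. This completes the proof of Proposition~\ref{prop:critical} and of Theorem~\ref{thm:sharp}. \qed

\section{The isoperimetric inequality and the volume spectrum}\label{sec:widths}

It remains to prove Theorem~\ref{thm:widths}. By scaling we may assume that $|M|=1$. Write $I=I(M)$.

Fix a $p$-sweepout whose perimeters are at most $w<\infty$, and let $\widetilde X$ be the induced double cover of its domain. To each point of $\widetilde X$ there corresponds a set $A$, and so a unit vector $f_A=2\chi_A-1$ in $L^2(M)$. This map is continuous and odd. Every continuous odd map $\widetilde X\to\R^p$ has a zero; otherwise $\lambda$ would be pulled back from $\R P^{p-1}$, and we would have $\lambda^p=0$. Hence:
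\begin{equation}\label{eqn:BU}
\text{if $H\subset L^2(M)$ and $\dim H\leq p$, then $f_A\perp H$ for some $A$ in the sweepout.}
\end{equation}

Fix $\varepsilon>0$. By compactness there are sets $A_1,\ldots,A_r$ in the sweepout such that every $f_A$ is within $\varepsilon$ of some $f_{A_i}$ in $L^2(M)$. Let $V$ be the collection of atoms of positive volume in the algebra generated by these sets and one small ball. (The ball ensures that $|V|\geq2$.) Let $\pi$ be the volume. Join two atoms if their reduced boundaries meet in a set of positive area, and take this area as the capacity.

For every $S\subset V$, $c(\partial S)$ is the perimeter of the union of the atoms in $S$. This is the structure theorem for finite partitions into sets of finite perimeter~\cite[Chapter~29]{Maggi}, which is local and so holds on $M$. It follows that $V$ is a network and that $h_m\geq\Phi(1/m)\geq I\,m^{1/N}$. Therefore
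\[
R_k\leq\frac1I\sum_{m>k}m^{-1-1/N}\leq\frac NI\,k^{-1/N}.
\]

Let $k=\lceil p/4\rceil$ and take a random partition that attains $\rho_k$. A partition of $V$ is also a partition of $M$, so its operator $T$ acts on $L^2(M)$, again with $0\leq T\leq1$ and $\tr T\leq2k-1$. Since $T1=1$, inequality~\eqref{eqn:pseudo} and Theorem~\ref{thm:scales} give
\[
\langle(1-T)f_{A_i},f_{A_i}\rangle=4\langle(1-T)\chi_{A_i},\chi_{A_i}\rangle\leq24R_k\,w .
\]
Consequently, every $A$ in the sweepout satisfies
\begin{equation}\label{eqn:all-sets}
\langle(1-T)f_A,f_A\rangle\leq\frac{24N}{I}\,k^{-1/N}w+2\varepsilon .
\end{equation}

Let $H$ be the span of the eigenvectors of $T$ with eigenvalue greater than $1/2$. The bound on the trace shows that $\dim H\leq4k-3\leq p$. By~\eqref{eqn:BU} some $f_A$ is orthogonal to $H$, and for this $A$ the left side of~\eqref{eqn:all-sets} is at least $1/2$. Letting $\varepsilon\to0$, we obtain
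\[
w\geq\frac{I}{48N}\,k^{1/N}\geq\frac{I}{96N}\,p^{1/N},
\]
where we have used that $4^{1/N}\leq2$. Taking the infimum over all $p$-sweepouts finishes the proof. \qed

\end{document}
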